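# Weighted Stephan identities: poly-Bernoulli numbers and non-central binomial series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bényi and Matsusaka proved Stephan's observation that the rational part of $3\sum_m m^n/\binom{2m}{m}$ is the anti-diagonal sum $\sum_{i+j=n}B_i^{(-j)}$ of poly-Bernoulli numbers. We extend this to the weighted sums $\sum_{i+j=n}\alpha^{-i}\beta^{-j}B_i^{(-j)}$, which determine every individual $B_i^{(-j)}$. The central binomial series is replaced by a combination of three non-central ones. The identity extends to poly-Bernoulli polynomials, and it has a counterpart at positive integers involving Kaneko–Tsumura $\eta$-values. We also determine all parameters for which the generalized Lehmer polynomials $p_n(a,x)$, with $a\in\mathbb R$ and $0<x<1$, satisfy a Stephan-type identity whose generating function is rational in two exponentials.

## 1. Introduction

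### 1.1. Previous results

Write $\mathbb N=\{1,2,\dots\}$ and $\mathbb N_0=\mathbb N\cup\{0\}$. Binomial coefficients with non-integer entries are defined by the gamma function, and $(r)_j$ is the rising factorial. The poly-Bernoulli polynomials are defined by
$$
\sum_{n\ge0}B_n^{(k)}(u)\frac{t^n}{n!}=e^{-ut}\,\frac{\mathrm{Li}_k(1-e^{-t})}{1-e^{-t}},
$$
and $B_n^{(k)}=B_n^{(k)}(0)$ are Kaneko's poly-Bernoulli numbers [K].

Starting from $p_{-1}=0$ and $q_{-1}=1$, define
$$
\begin{aligned}
q_{n+1}(x)&=(2(n+1)x+1)\,q_n(x)+2x(1-x)\,q_n'(x),\\
p_{n+1}(a,x)&=2((n+1-a)x+a)\,p_n(a,x)+2x(1-x)\,\partial_xp_n(a,x)+q_n(x).
\end{aligned}
$$
The polynomials $q_n(x)$ and $p_n(x)=p_n(1,x)$ are due to Lehmer [L], who proved that for $0<x<1$ and $n\ge0$,
$$
\sum_{m\ge1}\frac{m^n(4x)^m}{\binom{2m}{m}}
=\frac{x\,p_n(x)+\sqrt{x/(1-x)}\;q_n(x)\arcsin\sqrt x}{2^n(1-x)^{n+1}}. \tag{1}
$$
The main theorem of Bényi and Matsusaka [BM] is Stephan's observation
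$$
\Big(\frac23\Big)^np_n\Big(\frac14\Big)=\sum_{i+j=n}B_i^{(-j)}. \tag{2}
$$

The strongest subsequent results known to me are the following.

* Matsusaka [M] introduced a shifted log-sine integral $\mathrm{SLs}(s;\sigma)$, entire in $s$. He showed that
$$
3\,\mathrm{SLs}(s;\pi/3)=3\sum_{y\in\mathbb N}\frac{y^{-s}}{\binom{2y}{y}}-\sum_{y\in\frac12+\mathbb N_0}\frac{y^{-s}}{\binom{2y}{y}}, \tag{3}
$$
and that the value at $s=-n$ is the number (2). He also extended (2) to all $0<x<1$, replacing $B_i^{(-j)}$ by a recursively defined deformation. At $x=1/2$ this deformation is a rescaling of numbers introduced by Cenkci and Komatsu.
* Ikeda and Kadono [IK] introduced $p_n(a,x)$ and extended (1) to Hurwitz-type series. They remark that they have not found anything like poly-Bernoulli numbers associated with $p_n(a,x)$. Ikeda and Murahara [IM] represented $p_n(a,x)/(n+1)$ as moments.
* At positive integers, Bachmann [B] proved that Umezawa's iterated shifted log-sine integrals with odd entries lie in the space of multiple zeta values.

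The poly-Bernoulli identities in these works concern the unweighted anti-diagonal sum and the central binomial coefficient.

### 1.2. New results

Let $\alpha,\beta>0$ and $\gamma=\alpha+\beta$. For $h>0$ put
$$
D_h(s)=\sum_{y\in h^{-1}\mathbb N}\frac{y^{-s}}{\binom{\gamma y}{\alpha y}},
\qquad
Z_{\alpha,\beta}(s)=\frac\gamma\alpha D_\alpha(s)+\frac\gamma\beta D_\beta(s)-D_\gamma(s).
$$
The series converge geometrically, so these functions are entire. For $i,j\in\mathbb N$ let
$$
\eta(i;j)=\frac1{\Gamma(j)}\int_0^\infty t^{j-1}\frac{\mathrm{Li}_i(1-e^t)}{1-e^t}\,dt .
$$
These are the $\eta$-values of Kaneko and Tsumura. They are $\mathbb Q$-linear combinations of multiple zeta values of weight $i+j$ [KT, Y].

**Theorem 1.** *For all real $\alpha,\beta>0$ the following hold.*

(a) *For every integer $n\ge0$,*
$$
Z_{\alpha,\beta}(-n)=\sum_{i+j=n}\alpha^{-i}\beta^{-j}B_i^{(-j)} .
$$

(b) *We have $Z_{\alpha,\beta}(1)=0$, and for every integer $k\ge2$,*
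$$
Z_{\alpha,\beta}(k)=-\sum_{\substack{i+j=k\\ i,j\ge1}}\alpha^i\beta^j\,\eta(i;j).
$$

(c) *For $\operatorname{Re}s>1$,*
$$
Z_{\alpha,\beta}(s)=-\frac{\alpha\beta}{\Gamma(s-1)}\int_0^\infty\!\!\int_0^\infty\frac{(\alpha t_1+\beta t_2)^{s-2}}{e^{t_1}+e^{t_2}-1}\,dt_1\,dt_2 .
$$

By (3), $Z_{1,1}(s)=3\,\mathrm{SLs}(s;\pi/3)$. So Matsusaka's form of (2) is the case $\alpha=\beta=1$ of (a). Taking $n+1$ different ratios $\alpha/\beta$ in (a) recovers each entry of the anti-diagonal, by Vandermonde's determinant. Part (b) gives in particular
$$
\mathrm{SLs}(k;\pi/3)=-\frac13\sum_{i=1}^{k-1}\eta(i;k-i)\qquad(k\ge2).
$$

The next theorem extends both Lehmer's evaluation and Stephan's description of its rational part.

**Theorem 2.** *Let $\alpha,\beta$ be coprime positive integers and let $n\in\mathbb N_0$. The series $D_\alpha(-n)$, $D_\beta(-n)$, $D_1(-n)$ have rational terms, and*
$$
\frac\gamma\alpha D_\alpha(-n)+\frac\gamma\beta D_\beta(-n)-D_1(-n)
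=\sum_{i+j=n}\alpha^{-i}\beta^{-j}B_i^{(-j)}+\pi A_n
$$
*with $A_n$ a positive algebraic number.*

Since $\pi$ is transcendental, this decomposition is unique. For $\alpha=\beta=1$ the left side is $3\sum m^n/\binom{2m}m$, and comparison with (1) gives (2). The next case, $(\alpha,\beta)=(1,2)$, reads
$$
\sum_{m\ge1}\frac{(5+2(-1)^m)\,m^n}{\binom{3m/2}{m}}\ \in\ 2\sum_{i+j=n}2^iB_i^{(-j)}+\pi\overline{\mathbb Q}.
$$
Its rational parts for $n=0,1,2,\dots$ are $2,6,18,66,306,\dots$

We prove Theorems 1(a) and 2 with three further parameters (Theorems 5 and 6). This covers poly-Bernoulli polynomials and symmetrized poly-Bernoulli numbers. One special case concerns Lehmer's series $\sum m^n2^m/\binom{2m}m$.

**Corollary 3.** *For all $n\ge0$,*
$$
p_n\Big(\frac12\Big)=2^n\sum_{i+j=n}B_i^{(-j)}\Big(\frac12\Big).
$$

Finally, we ask for which $(a,x)$ such an identity exists. Every sequence is the anti-diagonal sum of some array, so the arrays must be restricted. Call $(c_{i,j})_{i,j\ge0}$ *of rational type* if
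$$
\sum_{i,j\ge0}c_{i,j}\frac{t_1^it_2^j}{i!\,j!}=R(e^{\lambda t_1},e^{\lambda t_2})
$$
for some $\lambda\in\mathbb C^\times$ and some $R\in\mathbb C(X,Y)$ whose denominator does not vanish at $(1,1)$.

This class is closed under linear rescaling $c_{i,j}\mapsto c^{i+j}c_{i,j}$ with $c\neq0$. It contains $\alpha^{-i}\beta^{-j}B_i^{(-j)}(u)$ for rational $\alpha,\beta,u$, and the symmetrized poly-Bernoulli numbers. It also contains Matsusaka's array for $x=1/2$, whose generating function is $1/(2e^{-t_1}+e^{-t_2}-2)$.

**Theorem 4.** *Let $a\in\mathbb R$ and $0<x<1$. There is an array of rational type with*
$$
p_n(a,x)=\sum_{i+j=n}c_{i,j}\qquad\text{for all }n\ge0
$$
*if and only if $a=1$ and $\arcsin\sqrt x\in\pi\mathbb Q$.*

By Niven's theorem, the rational values of $x$ that occur are exactly $1/4$, $1/2$ and $3/4$. Within the class of arrays of rational type, Theorem 4 answers the question of Ikeda and Kadono negatively for every $a\ne1$. It makes no assertion about other arrays.

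## 2. A three-term identity

For $r>0$ and $u,v\in\mathbb R$, define $K$ and $b_{i,j}=b_{i,j}(r;u,v)$ by
$$
K(t_1,t_2)=\frac{e^{ut_1+vt_2}}{(e^{t_1}+e^{t_2}-1)^r},\qquad
K(-t_1,-t_2)=\sum_{i,j\ge0}b_{i,j}\frac{t_1^it_2^j}{i!\,j!}.
$$
We have
$$
\sum_{i,j\ge0}B_i^{(-j)}(u)\frac{t_1^it_2^j}{i!\,j!}
=e^{-ut_1}\sum_{m\ge1}e^{mt_2}(1-e^{-t_1})^{m-1}
=\frac{e^{-ut_1}}{e^{-t_1}+e^{-t_2}-1},
$$
so $b_{i,j}(1;u,0)=B_i^{(-j)}(u)$. The symmetrized poly-Bernoulli numbers of [KST] are $m!\,b_{i,j}(m+1;m,m)$, for $m\in\mathbb N_0$.

Put $\delta=\beta u-\alpha v$ and assume
$$
-\alpha r<\delta<\beta r. \tag{4}
$$
If $0\le u,v<r$, this holds for all $\alpha,\beta>0$. For real $y$ write $U=\alpha y+u$ and $V=\beta y+v$, and set
$$
H(y)=\frac{\Gamma(U)\Gamma(V)}{\Gamma(r)\,\Gamma(U+V+1-r)}.
$$
Consider the three arithmetic progressions
$$
P_1=\{y:U\in r+\mathbb N_0\},\qquad P_2=\{y:V\in r+\mathbb N_0\},\qquad P_3=\{y:U+V\in r+\mathbb N_0\}.
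$$
Since $\beta U-\alpha V=\delta$, we have $\gamma U=\alpha(U+V)+\delta$ and $\gamma V=\beta(U+V)-\delta$. Together with (4), these relations show that $U,V>0$ and $U+V\ge r$ on each progression. Thus $H$ is finite and positive there.

By Stirling's formula, for some constant $C$,
$$
H(y)=O(y^C\varrho^{\,y})\quad(y\to\infty),\qquad \varrho=\frac{\alpha^\alpha\beta^\beta}{\gamma^\gamma}<1. \tag{5}
$$
Write
$$
\mathcal S[f]=\beta\sum_{y\in P_1}f(y)+\alpha\sum_{y\in P_2}f(y)-\frac{\alpha\beta}\gamma\sum_{y\in P_3}f(y),
\qquad
W_n=\sum_{i+j=n}\alpha^{-i}\beta^{-j}b_{i,j}.
$$

**Theorem 5.** *Assume (4). For every $T\ge0$,*
$$
\int_0^TK\Big(\frac t\alpha,\frac{T-t}\beta\Big)\,dt=-\,\mathcal S\big[H(y)e^{-yT}\big]. \tag{6}
$$
*Consequently $\mathcal S[H]=0$, and $\mathcal S[y^{n+1}H(y)]=W_n$ for all $n\ge0$.*

*Proof.* Fix $T\ge0$. For $t\in\mathbb R$ put $X=e^{t/\alpha}$ and $Y=e^{(T-t)/\beta}$, so that the integrand is $X^uY^v(X+Y-1)^{-r}$. Since $X^\alpha Y^\beta=e^T\ge1$, we have $X+Y>1$ for all real $t$. The same relation gives
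$$
X^uY^v=e^{-yT}X^UY^V\qquad\text{for every real }y. \tag{7}
$$
We evaluate the integrals over $(-\infty,0)$, $(T,\infty)$ and $\mathbb R$. All expansions below have nonnegative terms, so they may be integrated termwise.

*The interval $(-\infty,0)$.* Here $0<X<1<Y$, and
$$
(X+Y-1)^{-r}=\sum_{j\ge0}\frac{(r)_j}{j!}(1-X)^jY^{-r-j}.
$$
In the $j$-th term apply (7) with the $y\in P_2$ for which $V=r+j$. The powers of $Y$ cancel. Since $dt=\alpha\,dX/X$, the term contributes
$$
\alpha e^{-yT}\frac{(r)_j}{j!}\int_0^1X^{U-1}(1-X)^j\,dX
=\alpha e^{-yT}\frac{(r)_j\,\Gamma(U)}{\Gamma(U+j+1)}
=\alpha H(y)e^{-yT}.
$$
Hence this integral equals $\alpha\sum_{P_2}H(y)e^{-yT}$.

*The interval $(T,\infty)$.* Exchanging the roles of $X$ and $Y$, this integral equals $\beta\sum_{P_1}H(y)e^{-yT}$.

*The whole line.* Now expand
$$
(X+Y-1)^{-r}=\sum_{j\ge0}\frac{(r)_j}{j!}(X+Y)^{-r-j}.
$$
In the $j$-th term apply (7) with the $y\in P_3$ for which $U+V=r+j$. The variable $\xi=X/(X+Y)$ increases from $0$ to $1$, and $dt=\frac{\alpha\beta}{\gamma}\frac{d\xi}{\xi(1-\xi)}$. The term contributes
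$$
\frac{\alpha\beta}\gamma e^{-yT}\frac{(r)_j}{j!}\int_0^1\xi^{U-1}(1-\xi)^{V-1}\,d\xi
=\frac{\alpha\beta}\gamma e^{-yT}\frac{\Gamma(U)\Gamma(V)}{\Gamma(r)\,j!}
=\frac{\alpha\beta}\gamma H(y)e^{-yT}.
$$

All three sums are finite by (5). Subtracting the first two integrals from the third proves (6).

For the consequences we use the following form of Euler's beta integral, which is also used in [M, §4]. If $F(t_1,t_2)=\sum c_{i,j}t_1^it_2^j/(i!\,j!)$ converges near the origin, then for small $T$,
$$
\int_0^TF(t,T-t)\,dt=\sum_{n\ge0}\Big(\sum_{i+j=n}c_{i,j}\Big)\frac{T^{n+1}}{(n+1)!}. \tag{8}
$$
Thus the left side of (6) is $\sum_{n\ge0}(-1)^nW_nT^{n+1}/(n+1)!$ for small $T\ge0$. By (5), the right side converges locally uniformly on the half-plane $\operatorname{Re}T>\log\varrho$, which contains $0$. Comparing Taylor coefficients at $0$ finishes the proof. ∎

*Proof of Theorem 1.* Take $r=1$ and $u=v=0$. Then $P_1=\alpha^{-1}\mathbb N$, $P_2=\beta^{-1}\mathbb N$, $P_3=\gamma^{-1}\mathbb N$, and
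$$
yH(y)=\frac{\gamma}{\alpha\beta}\binom{\gamma y}{\alpha y}^{-1}. \tag{9}
$$
Hence $Z_{\alpha,\beta}(s)=\mathcal S[y^{1-s}H(y)]$. Theorem 5 gives (a) and $Z_{\alpha,\beta}(1)=0$.

Let $\operatorname{Re}s>1$. Multiply (6) by $T^{s-2}$ and integrate over $T>0$. By absolute convergence, the right side gives $-\Gamma(s-1)Z_{\alpha,\beta}(s)$. On the left substitute $(t,T)=(\alpha t_1,\alpha t_1+\beta t_2)$, which has Jacobian $\alpha\beta$. This proves (c).

For $z<1$ we have $\mathrm{Li}_i(z)/z=\Gamma(i)^{-1}\int_0^\infty t^{i-1}(e^t-z)^{-1}dt$. This yields Yamamoto's representation [Y]
$$
\eta(i;j)=\frac1{\Gamma(i)\Gamma(j)}\int_0^\infty\!\!\int_0^\infty\frac{t_1^{i-1}t_2^{j-1}}{e^{t_1}+e^{t_2}-1}\,dt_1\,dt_2 .
$$
Putting $s=k$ in (c) and expanding $(\alpha t_1+\beta t_2)^{k-2}$ gives (b). ∎

For example, $\eta(1;j)=\eta(j;1)=j\,\zeta(j+1)$. So for all $\alpha,\beta>0$,
$$
Z_{\alpha,\beta}(2)=-\alpha\beta\,\zeta(2),\qquad Z_{\alpha,\beta}(3)=-2\alpha\beta\gamma\,\zeta(3).
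$$

## 3. Rational parts

Let $P_3^*=\{y\in P_3:U\notin\mathbb Z\}$. Let $\mathcal S_{\rm rat}$ be obtained from $\mathcal S$ by replacing $P_3$ with $P_3\setminus P_3^*$.

**Theorem 6.** *Assume (4), with $\alpha,\beta,u,v\in\mathbb Q$ and $r\in\mathbb N$. For every $n\ge0$, the three series in $\mathcal S_{\rm rat}[y^{n+1}H(y)]$ have rational terms, and*
$$
\mathcal S_{\rm rat}\big[y^{n+1}H(y)\big]=W_n+\pi A_n
$$
*with $A_n$ a real algebraic number. If $u+v<r$, then $A_n>0$.*

*Proof.* On $P_1$ the number $U\ge r$ is an integer, so
$$
H(y)=\frac{(U-1)!}{(r-1)!\,(V)_{U+1-r}}\in\mathbb Q.
$$
The same argument applies to $P_2$. On $P_3\setminus P_3^*$ both $U$ and $V$ are positive integers. So all terms are rational.

By Theorem 5, the stated identity holds with
$$
\pi A_n=\frac{\alpha\beta}\gamma\sum_{y\in P_3^*}y^{n+1}H(y). \tag{10}
$$
We show that $A_n$ is algebraic. Index $P_3$ by $j\in\mathbb N_0$ through $U+V=r+j$. Then $U-1=\theta j+c$, where $\theta=\alpha/\gamma\in(0,1)$ and $c$ are rational. If $U\notin\mathbb Z$, the reflection formula gives
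$$
H(y)=\frac{\pi}{\sin\pi U}\,\frac{(1-U)_{j+r-1}}{(r-1)!\,j!}
=\pi\,\frac{(-1)^j}{\sin\pi U}\,\frac{(j+1-U)_{r-1}}{(r-1)!}\binom{\theta j+c}{j}.
$$
Put $\varepsilon_j=(-1)^j/\sin\pi U$ if $U\notin\mathbb Z$, and $\varepsilon_j=0$ otherwise. Then
$$
A_n=\sum_{j\ge0}\varepsilon_j\,\Pi(j)\binom{\theta j+c}{j}
$$
for a polynomial $\Pi$ with rational coefficients.

The sequence $\varepsilon_j$ is periodic and has algebraic values. By finite Fourier inversion it is a $\overline{\mathbb Q}$-linear combination of sequences $\omega^j$, with $\omega$ a root of unity. It therefore suffices to show that
$$
G(z)=\sum_{j\ge0}\binom{\theta j+c}{j}z^j
$$
has radius of convergence greater than $1$, and that $G$ and its derivatives take algebraic values at roots of unity.

For large $j$, the $j$-th coefficient has absolute value $|\sin\pi U|\,\Gamma(U)\Gamma(j+1-U)/(\pi\,j!)$. By Stirling's formula, the radius of convergence is at least $\theta^{-\theta}(1-\theta)^{-(1-\theta)}>1$.

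A classical consequence of Lagrange inversion [GKP, (5.58)–(5.61)] is
$$
G(z)=\frac{g(z)^c}{1-\theta+\theta/g(z)},\qquad\text{where } g=1+zg^\theta,\quad g(0)=1.
$$
Since $\theta$ and $c$ are rational, $G$ is algebraic over $\mathbb Q(z)$, and so are its derivatives.

Finally, a function that is algebraic over $\mathbb Q(z)$ and holomorphic at $\omega\in\overline{\mathbb Q}$ has an algebraic value there. Indeed, its irreducible equation over $\overline{\mathbb Q}$ is not divisible by $z-\omega$, so it remains a nontrivial equation at $z=\omega$. Hence $A_n$ is algebraic.

The set $P_3^*$ is nonempty because $0<\theta<1$. If $u+v<r$, then $y>0$ on $P_3$, and (10) gives $A_n>0$. ∎

*Proof of Theorem 2.* Take $r=1$ and $u=v=0$. For $y=m/\gamma$, the number $U=\alpha m/\gamma$ is an integer exactly when $\gamma\mid m$. Hence $P_3\setminus P_3^*=\mathbb N$. Now apply Theorem 6 and (9). ∎

*Proof of Corollary 3.* Take $\alpha=\beta=u=\frac12$, $v=0$ and $r=1$. Condition (4) holds, and $U=(y+1)/2$, $V=y/2$. So $P_1$ and $P_2$ are the odd and the even positive integers, and $P_3=P_3^*=\frac12+\mathbb N_0$.

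The duplication formula gives $yH(y)=2^{y+1}/\binom{2y}{y}$. Theorem 6 therefore reads
$$
\sum_{m\ge1}\frac{m^n2^m}{\binom{2m}m}=2^n\sum_{i+j=n}B_i^{(-j)}\Big(\frac12\Big)+\pi A_n .
$$
By (1), the left side equals $p_n(\frac12)+\frac\pi2q_n(\frac12)$. The claim follows from the transcendence of $\pi$. ∎

## 4. Proof of Theorem 4

Fix $a\in\mathbb R$ and $0<x<1$, and put $\phi_0=\arcsin\sqrt x\in(0,\pi/2)$. We use the generating function of Ikeda and Kadono [IK], in the integral form of [IM, §3]. After a trigonometric substitution, it states that for $T$ near $0$,
$$
\sum_{n\ge0}p_n(a,x)\frac{T^{n+1}}{(n+1)!}=x^{-a}\tan\phi\int_{\phi_0}^{\phi}\sin^{2a-2}\psi\,d\psi ,
$$
where $\phi$ is near $\phi_0$ and $\sin\phi=\sqrt x\,e^{(1-x)T}$.

For $R\in\mathbb C(X,Y)$ with denominator nonzero at $(1,1)$, and $z$ near $1$, put
$$
I(z)=\int_1^zR\Big(X,\frac zX\Big)\frac{dX}{X}.
$$
Apply (8) with $z=e^{\lambda T}$. The array defined by $R$ and $\lambda$ has anti-diagonal sums $p_n(a,x)$ if and only if
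$$
I(z)=\lambda x^{-a}\tan\phi\int_{\phi_0}^{\phi}\sin^{2a-2}\psi\,d\psi,
\qquad \sin\phi=\sqrt x\,z^\kappa,\quad\kappa=\frac{1-x}{\lambda}. \tag{11}
$$

### 4.1. Existence

Let $a=1$, and choose $N\in\mathbb N$ with $N\phi_0\in\pi\mathbb Z$. Take $\lambda=2(1-x)$, so that
$$
\tau(z):=\tan^2\phi=\frac{xz}{1-xz}.
$$
The quotient $\tan N\phi/\tan\phi$ is an even rational function of $\tan\phi$, hence a rational function of $z$. It vanishes at $z=1$, so it equals $(z-1)h(z)$ with $h\in\mathbb C(z)$ regular at $1$. Define
$$
R(X,Y)=\frac{\lambda}{Nx}\cdot\frac{X\,\tau(XY)\,h(XY)}{1+\tau(XY)\,h(XY)^2(X-1)^2}.
$$
This function is regular at $(1,1)$, and for $z$ near $1$,
$$
I(z)=\frac{\lambda\tan\phi}{Nx}\arctan\big((z-1)h(z)\tan\phi\big)=\frac\lambda x\,(\phi-\phi_0)\tan\phi .
$$
This is (11).

For example, when $x=3/4$ and $N=3$, we get $\lambda=1/2$ and
$$
R(X,Y)=\frac{2Xz(3z-1)}{(4-3z)(3z-1)^2+27z(X-1)^2},\qquad z=XY.
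$$

### 4.2. The structure of $I(z)$

Let $\mathbb F$ be the algebraic closure of $\mathbb C(z)$ inside the field of convergent Puiseux series in $z-1$. We regard its elements as functions on small intervals $(1,1+\epsilon)$, and write $f(1)$ for the limit as $z\downarrow1$.

Let $\mathbb F_1$ be the multiplicative group of those $f\in\mathbb F$ with $f(1)=1$. Its only constant element is $1$, so it is torsion-free. On $\mathbb F_1$ we use the principal logarithm, which is a homomorphism on germs.

The first lemma is a standard fact of Liouville–Ostrowski type.

**Lemma 7.** *If $e_1,\dots,e_d\in\mathbb F_1$ are multiplicatively independent, then $1,\log e_1,\dots,\log e_d$ are linearly independent over $\mathbb F$.*

*Proof.* Suppose $f_0+\sum f_i\log e_i=0$ with $f_i\in\mathbb F$. Choose a compact Riemann surface on which all $e_i$ and $f_i$ are meromorphic. Continuing the relation around a point $P$ gives $\sum_if_i\operatorname{ord}_P(e_i)=0$.

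A product $\prod e_i^{n_i}$ with trivial divisor is constant, hence equal to $1$, and then all $n_i$ vanish. So the integer matrix $(\operatorname{ord}_Pe_i)$ has rank $d$. Therefore $f_1=\dots=f_d=0$, and then $f_0=0$. ∎

**Lemma 8.** *There are $h_0\in\mathbb C(z)$ and finitely many $h_j\in\mathbb F$, $g_j\in\mathbb F_1$ such that*
$$
I=h_0+\sum_{j\ge1}h_j\log g_j, \tag{12}
$$
*and the set $\{g_j\}$ is stable under $\operatorname{Gal}(\mathbb F/\mathbb C(z))$.*

*Proof.* Write $R(X,z/X)/X$ as a quotient of polynomials in $X$ and $z$, with denominator $E$ satisfying $E(1,1)\ne0$. Let $\rho_j\in\mathbb F$ be the distinct roots of $E$ as a polynomial in $X$. Hermite reduction over $\mathbb C(z)$ gives
$$
\frac{R(X,z/X)}X=\partial_XS(X,z)+\sum_j\frac{h_j}{X-\rho_j},
$$
where $S\in\mathbb C(z)(X)$ has its finite poles among the $\rho_j$.

Since $E$ has no zero near $(1,1)$, every $\rho_j$ stays bounded away from $1$ as $z\downarrow1$. Hence
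$$
g_j=\frac{z-\rho_j}{1-\rho_j}=1+\frac{z-1}{1-\rho_j}\in\mathbb F_1 .
$$
Integration gives (12) with $h_0=S(z,z)-S(1,z)$. The Galois group permutes the $\rho_j$, and therefore the $g_j$. ∎

**Lemma 9.** *Suppose $I=F_0+F_1\log(w/w(1))$, where $F_0,F_1,w\in\mathbb F$ and $w(1)\in\mathbb C^\times$. Then $F_0\in\mathbb C(z)$. If $F_1\neq0$, then $\tilde w(1)/w(1)$ is a root of unity for every conjugate $\tilde w$ of $w$ over $\mathbb C(z)$.*

*Proof.* Let $\mathcal G\subset\mathbb F_1$ be the group generated by the $g_j$. It is Galois stable and free abelian, say with basis $e_1,\dots,e_d$. By (12), $I=h_0+\sum f_i\log e_i$ for some $f_i\in\mathbb F$. If $F_1=0$, Lemma 7 gives $F_0=h_0$.

Suppose $F_1\ne0$, and put $e=w/w(1)$. By Lemma 7, the elements $e,e_1,\dots,e_d$ are multiplicatively dependent. So $e^N\in\mathcal G$ for some $N\ge1$. Then $\log e$ is a $\mathbb Q$-linear combination of the $\log e_i$, and Lemma 7 again gives $F_0=h_0$.

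By Galois stability, $(\tilde w/w(1))^N\in\mathcal G\subset\mathbb F_1$. Letting $z\downarrow1$ proves the last claim. ∎

### 4.3. Necessity

Assume (11). Then $I(1)=0$, and differentiation gives
$$
zI'-\kappa I=xz^{2\kappa+1}I'+(1-x)z^{2a\kappa}. \tag{13}
$$
In particular $I'(1)=1$.

**Step 1: $\kappa$ and $a$ are rational.** Take a loop based slightly to the right of $1$ that winds once around $0$. Choose it to avoid the singularities of the $h_j$ and $g_j$, and the zeros of the $g_j$. Some positive power of this loop, say the $M$-th, returns all these algebraic functions to themselves.

By (12), traversing this power $\ell$ times changes $I$ into $I+\ell\Delta$, for a fixed $\Delta\in\mathbb F$. Continuing (13) along it, we get for all $\ell\in\mathbb Z$
$$
z(I'+\ell\Delta')-\kappa(I+\ell\Delta)
=\omega_1^\ell\,xz^{2\kappa+1}(I'+\ell\Delta')+\omega_2^\ell\,(1-x)z^{2a\kappa},
$$
where $\omega_1=e^{4\pi iM\kappa}$ and $\omega_2=e^{4\pi iMa\kappa}$.

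The sequences $\omega^\ell$ and $\ell\omega^\ell$, for distinct $\omega\in\mathbb C^\times$, are linearly independent. Suppose $\omega_1\ne1$. Since $I'\not\equiv0$, we must have $\omega_2=\omega_1$. It follows that $zI'=\kappa I$, which is false at $z=1$. Hence $\omega_1=1$, and then also $\omega_2=1$. As $\kappa\neq0$, both $\kappa$ and $a$ are rational.

Replacing $R(X,Y)$ by $R(X^m,Y^m)$ and $\lambda$ by $\lambda/m$ leaves the array unchanged and multiplies $\kappa$ by $m$. So we may assume that $\kappa$ is a nonzero integer. Then $\sin\phi\in\mathbb C(z)$. On the other hand $\cos\phi=\sqrt{1-xz^{2\kappa}}\notin\mathbb C(z)$, because the radicand has simple zeros. The conjugate of $\cos\phi$ is $-\cos\phi$.

**Step 2: $2a$ is an integer.** Put $\xi=\sin^2\phi=xz^{2\kappa}$. By (11) and (12), the integral $\int\xi^{a-3/2}(1-\xi)^{-1/2}d\xi$ is an elementary function of $z$, and hence of $\xi$.

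Chebyshev's theorem on binomial differentials (see [R]) says that for rational $\mu,\nu$, the integral $\int\xi^\mu(1-\xi)^\nu d\xi$ is elementary only if one of $\mu$, $\nu$, $\mu+\nu$ is an integer. Therefore $k:=2a-2\in\mathbb Z$.

**Step 3: $k\in\{0,-1\}$.** Define $w\in\mathbb F$ by
$$
w=\begin{cases}e^{i\phi}=\cos\phi+i\sin\phi,&k\text{ even},\\ \tan(\phi/2)=(1-\cos\phi)/\sin\phi,&k\text{ odd}.\end{cases}
$$
The identity $\frac{d}{d\phi}(\cos\phi\,\sin^{k+1}\phi)=(k+1)\sin^k\phi-(k+2)\sin^{k+2}\phi$ gives, by induction,
$$
\int\sin^k\phi\,d\phi=-\cos\phi\;Q_k(\sin\phi)+\mu_k\log w+\text{const},
$$
with constants $\mu_k$ and Laurent polynomials $Q_k$. The initial values are $Q_0=Q_{-1}=0$, $\mu_0=-i$ and $\mu_{-1}=1$. The recursion is
$$
(k+2)\,Q_{k+2}(\xi)=(k+1)\,Q_k(\xi)+\xi^{k+1},
$$
used upwards for $k\ge-1$ and downwards for $k\le-2$. It shows that for $k\notin\{0,-1\}$, $Q_k$ is nonzero and has nonnegative coefficients. For those $k$ we thus have $Q_k(\sin\phi_0)>0$.

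Now (11) takes the form $I=F_0+F_1\log(w/w(1))$, with
$$
F_0=\lambda x^{-a}\big(\cos\phi_0\,Q_k(\sin\phi_0)\tan\phi-\sin\phi\;Q_k(\sin\phi)\big),
\qquad F_1=\lambda x^{-a}\mu_k\tan\phi .
$$
Lemma 9 gives $F_0\in\mathbb C(z)$. Since $\sin\phi\in\mathbb C(z)$ and $\tan\phi\notin\mathbb C(z)$, we get $Q_k(\sin\phi_0)=0$. Hence $k\in\{0,-1\}$, and in both cases $F_1\ne0$.

**Step 4: conclusion.** If $k=-1$, the conjugate of $w$ is $1/w$. By Lemma 9, $\cot^2(\phi_0/2)$ is a root of unity. This is impossible, since it is a real number greater than $1$.

So $k=0$, that is, $a=1$. The conjugate of $w=e^{i\phi}$ is $-1/w$. By Lemma 9, $-e^{-2i\phi_0}$ is a root of unity, so $\phi_0\in\pi\mathbb Q$. This proves Theorem 4. ∎
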